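\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\len}{len}

\title{Lengths of Kawai--Lewellen--Tye relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Kawai--Lewellen--Tye relation writes a tree amplitude of $n$ gravitons as a sum of products of two gluon amplitudes. We study Cachazo's question of how few products suffice, and prove three results. If one factor ranges over the standard basis and the coefficients are polynomials, no relation is shorter than the classical one. If one factor ranges over any basis built by successive insertion of particles, $(n!)^{2-o(1)}$ terms are necessary, even with rational coefficients. The largest invertible diagonal submatrix of the biadjoint amplitude matrix has size $n!\,\lambda^ne^{o(n)}$ for a constant $\lambda\geq 1/(1+\log 2)$, which improves the lower bound $e^{-1.5}$ of Cachazo and Longia.
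\end{abstract}

\section{Introduction}
The relations of Kawai, Lewellen and Tye (KLT) reduce tree amplitudes of gravity to those of gauge theory (\cite{KLT}, \cite{BDPR}, \cite{BDSV}). In mathematical terms, they are twisted period relations on the moduli space $\mathcal{M}_{0,n}$ (\cite{CM}, \cite{Mi1}). Their practical drawback is their size. In this paper, we ask whether this size can be reduced.

A KLT relation has the shape
\begin{equation}\label{eqn:intro}
\mathcal{A}^{\rm grav}_n=\sum_{\alpha,\beta}\mathcal{A}_n(\alpha)\,S(\alpha,\beta)\,\tilde{\mathcal{A}}_n(\beta).
\end{equation}
Here, $\alpha$ and $\beta$ are cyclic orderings of the particles, $\mathcal{A}_n$ and $\tilde{\mathcal{A}}_n$ are color-ordered gluon amplitudes, and $S(\alpha,\beta)$ is a rational function of the Mandelstam variables. We call the number of non-zero coefficients the {\it length} of the relation. Only $(n-3)!$ of the amplitudes $\mathcal{A}_n(\alpha)$ are linearly independent, so there are many such relations. The {\it standard basis} of Bern, Carrasco and Johansson (\cite{BCJ}) keeps three particles in consecutive positions and permutes the others.

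Put $r=n-3$. The classical relation uses the standard basis for $\alpha$, has polynomial coefficients, and has length
\begin{equation}\label{eqn:classical}
r!\,\lfloor r/2\rfloor!\,\lceil r/2\rceil!\ \geq\ (r!)^2/2^r .
\end{equation}
Counting dimensions only shows that the length is at least $r!$. Cachazo (\cite{C}) began the search for the shortest relation and asked whether $r!$ is attained for all large $n$. Cachazo and Longia (\cite{CL}) recently showed that it is not, and restated the general question of how sparse $S$ can be. We know of no stronger lower bound on the length in the literature. We first settle the question for relations of the classical kind.

\begin{thm}[Theorem \ref{thm:1}]
Suppose that $\alpha$ ranges over the standard basis and that the coefficients are polynomials. Then the minimal length of a KLT relation is exactly $r!\,\lfloor r/2\rfloor!\,\lceil r/2\rceil!$.
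\end{thm}

\noindent
There is no condition on the orderings $\beta$, and they need not be linearly independent. The proof compares iterated residues at $r!$ boundary points of $\overline{\mathcal{M}}_{0,n}$.

One may hope to do better by allowing poles and changing the basis. A large supply of bases comes from the maps $\mathcal{M}_{0,j+1}\to\mathcal{M}_{0,j}$. In each ordering of a basis for $j$ particles, insert the new particle in all positions but two. The two omitted positions may depend arbitrarily on the ordering. We call the bases built in this way from $j=3$ {\it fibered}. The standard basis is one of them.

\begin{thm}[Theorem \ref{thm:2}]
Suppose that $\alpha$ ranges over a fibered basis. Then the minimal length of a KLT relation with rational coefficients is $(n!)^{2-o(1)}$, uniformly in the basis.
\end{thm}

\noindent
Thus the gap between $(n!)^{1+o(1)}$ and $(n!)^{2+o(1)}$ closes at the upper end for all these bases. We do not settle the question when neither $\alpha$ nor $\beta$ is confined to a fibered basis.

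For unrestricted orderings, \cite{C} and \cite{CL} study the {\it diagonal degree} $\Delta_n$. This is the size of the largest invertible diagonal submatrix of the matrix of biadjoint scalar amplitudes. The main result of \cite{CL} is
\begin{equation}\label{eqn:CL}
e^{-1.5n}\leq \Delta_n/(n-3)!\leq e^{-0.01n+O(1)} .
\end{equation}
We show that $\Delta_n/n!$ has an exponential rate, and we replace the constant $1.5$ by $0.527$.

\begin{thm}[Theorem \ref{thm:3}]
The limit $\lambda=\lim_{n\to\infty}(\Delta_n/n!)^{1/n}$ exists and satisfies $\lambda\geq 1/(1+\log2)=0.5906\ldots$. It is unchanged if triangular submatrices are used instead of diagonal ones.
\end{thm}

Definitions and precise statements are collected in \S\ref{sec:2}. The three theorems are proved in \S\ref{sec:3}, \S\ref{sec:4} and \S\ref{sec:5}, which can be read independently of each other.

\section{Results}\label{sec:2}
\subsection{The intersection matrix}\label{sec:2.1}
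Let $n\geq3$, $r=n-3$ and $[n]=\{1,\dots,n\}$. An {\it ordering} is a cyclic order on $[n]$, taken up to reversal. We view it as a cycle graph and call its edges {\it gaps}. A {\it channel} is a subset $I\subset[n]$ with $2\leq|I|\leq n-2$, identified with its complement. A {\it tree} is a trivalent tree with leaves labeled by $[n]$. We identify it with the set of $r$ channels cut off by its internal edges. A tree is {\it planar} for an ordering $\alpha$ if all its channels are intervals of $\alpha$. Each tree is planar for $2^r$ orderings. The number of planar trees of an ordering is the Catalan number $C_{r+1}\leq4^r$.

The kinematic space is
\[
\K_n=\Big\{(s_{ab})\in\C^{n\times n}\ \Big|\ s_{ab}=s_{ba},\ s_{aa}=0,\ \sum_b s_{ab}=0\Big\}.
\]
We put $s_I=\sum_{\{a,b\}\subset I}s_{ab}$, so that $s_I=s_{[n]\setminus I}$. We use the following standard fact (see \cite{ABHY}).
\begin{quote}
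(P) For each ordering $\gamma$, the functions $s_I$ attached to the channels which are intervals of $\gamma$ form a linear coordinate system on $\K_n$.
\end{quote}

Let $\omega_\alpha$ be the Parke--Taylor form of $\alpha$, with any fixed choice of sign. It is the logarithmic $r$-form on $\overline{\mathcal{M}}_{0,n}$ obtained from $dz_1\cdots dz_n/\prod_i(z_{\alpha_i}-z_{\alpha_{i+1}})$ by dividing by ${\rm PGL}_2$. Trees index the zero-dimensional boundary strata. We denote by $\ve_T(\alpha)$ the iterated residue of $\omega_\alpha$ at the stratum $T$. It is $\pm1$ if $T$ is planar for $\alpha$, and $0$ otherwise.

The biadjoint scalar amplitude $m(\alpha,\beta)$ is the normalized cohomology intersection number of $\omega_\alpha$ and $\omega_\beta$ for the twist $F=\sum_{a<b}s_{ab}\log(z_a-z_b)$. For generic $s\in\K_n$, it has two expressions:
\begin{align}
m(\alpha,\beta)&=\sum_T\frac{\ve_T(\alpha)\,\ve_T(\beta)}{\prod_{I\in T}s_I}\label{eqn:res}\\
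&=(-1)^r\sum_{dF(z)=0}\frac{(\omega_\alpha/dz)(z)\,(\omega_\beta/dz)(z)}{\det(\partial_i\partial_jF(z))}.\label{eqn:crit}
\end{align}
The second sum is over $r!$ non-degenerate critical points in $\mathcal{M}_{0,n}$, written in local coordinates. These formulas are due to Cachazo, He and Yuan (\cite{CHY1}, \cite{CHY2}), and their interpretation is due to Mizera (\cite{Mi2}). Their equality for logarithmic forms on a general normal crossing compactification is proved in \cite[\S2]{MH}.

By (\ref{eqn:res}) and (P), $m(\alpha,\beta)\neq0$ if and only if $\alpha$ and $\beta$ have a common planar tree. In this case we write $\alpha\sim\beta$. The counts above give
\begin{equation}\label{eqn:degree}
\#\{\gamma\mid\gamma\sim\beta\}\leq 8^r .
\end{equation}
By (\ref{eqn:crit}), the symmetric matrix $m$ has rank at most $r!$ over the field $\C(\K_n)$. Equality is well known, and it also follows from Proposition \ref{prop:soft}. Let $H_n$ be the $\C(\K_n)$-vector space generated by the orderings, modulo the radical of $m$. We write $[\alpha]$ for the class of $\alpha$. A set $A$ of orderings is a {\it basis} if its classes form a basis of $H_n$. We then define coefficients $c_\alpha(\gamma)$ by
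\[
[\gamma]=\sum_{\alpha\in A}c_\alpha(\gamma)[\alpha].
\]

A {\it KLT relation} is a matrix $S$ over $\C(\K_n)$, indexed by pairs of orderings, such that
\begin{equation}\label{eqn:KLT}
m\,S\,m=m .
\end{equation}
Gluon amplitudes have the form $\mathcal{A}_n=mN$ for a vector $N$ of numerators, and $\mathcal{A}_n^{\rm grav}={}^tNm\tilde N$ (\cite{CHY2}). Thus (\ref{eqn:KLT}) says that (\ref{eqn:intro}) holds for all $N$ and $\tilde N$. The relations considered in \cite{C} and \cite{CL} are those obtained by inverting an $r!\times r!$ submatrix of $m$.

Let $\len(S)$ be the number of non-zero entries of $S$. We say that $S$ is {\it based on} a basis $A$ if $S(\alpha,\beta)=0$ whenever $\alpha\notin A$. Since the transpose of a KLT relation is again one, it does not matter which side we restrict.

\begin{lem}\label{lem:dual}
If $S$ is based on $A$, then
\begin{equation}\label{eqn:dual}
c_\alpha(\gamma)=\sum_\beta S(\alpha,\beta)\,m(\beta,\gamma)
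\end{equation}
for all $\alpha\in A$ and all $\gamma$. Consequently, $\len(S)\geq 8^{-r}\,\#\{(\alpha,\gamma)\mid c_\alpha(\gamma)\neq0\}$.
\end{lem}

\begin{proof}
The column $\gamma$ of (\ref{eqn:KLT}) says that $[\gamma]=\sum_{\alpha\in A}(Sm)(\alpha,\gamma)[\alpha]$. This is (\ref{eqn:dual}). If $c_\alpha(\gamma)\neq0$, then $S(\alpha,\beta)\neq0$ for some $\beta\sim\gamma$, and the inequality follows from (\ref{eqn:degree}).
\end{proof}

\subsection{The standard basis}\label{sec:2.2}
Let $n\geq4$ and $J=\{4,\dots,n\}$. The standard basis $A^{\rm st}$ consists of the orderings $(1,\sigma,2,3)$, where $\sigma$ is a permutation of $J$ written as a word.

We recall the classical relations $S_k$, $0\leq k\leq r$. The non-zero entries of $S_k$ are at the pairs
\[
\alpha=(1,\sigma,2,3),\qquad \beta=(\pi,1,2,\rho,3),
\]
where $\pi$ is a rearrangement of the first $k$ letters of $\sigma$ and $\rho$ is a rearrangement of the remaining letters. For a suitable choice of signs, the matrix
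\begin{equation}\label{eqn:kernel}
S_k(\alpha,\beta)=\pm\prod_{j\in\pi}\Big(s_{1j}+\sum_{i\in B_1(j)}s_{ij}\Big)\prod_{j\in\rho}\Big(s_{2j}+\sum_{i\in B_2(j)}s_{ij}\Big)
\end{equation}
satisfies (\ref{eqn:KLT}) (\cite{BDPR}, \cite{BDSV}, \cite{CHY2}). Here, $B_a(j)$ is the set of $i\in J$ lying between $a$ and $j$ in both of the displayed words. We have $\len(S_k)=r!\,k!\,(r-k)!$, and (\ref{eqn:classical}) is the case $k=\lfloor r/2\rfloor$.

\begin{thm}\label{thm:1}
Let $S$ be a KLT relation based on $A^{\rm st}$.
\begin{enumerate}
\item If the entries of $S$ are polynomials, then each of the $r!$ rows indexed by $A^{\rm st}$ has at least $\lfloor r/2\rfloor!\,\lceil r/2\rceil!$ non-zero entries. Hence $S_{\lfloor r/2\rfloor}$ has minimal length among these relations.
\item For arbitrary entries, $\len(S)\geq r!\,(r+1)!/8^r$.
\end{enumerate}
\end{thm}

\begin{example}
For $n=5,6,7,8$, the minimal lengths in the first assertion are $2$, $12$, $96$ and $1440$.
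\end{example}

\subsection{Fibered bases}\label{sec:2.3}
Let $A_3$ consist of the unique ordering of $[3]$. Suppose that a set $A_j$ of orderings of $[j]$ has been chosen. For each $\alpha\in A_j$, declare two of its $j$ gaps to be {\it omitted} and the others to be {\it retained}. Let $A_{j+1}$ be the set of orderings obtained by inserting $j+1$ into a retained gap of an element of $A_j$. Then $|A_n|=r!$, and Proposition \ref{prop:soft} shows that $A_n$ is a basis. A {\it fibered basis} is any such $A_n$, up to relabeling.

\begin{example}
If the two gaps adjacent to the label $3$ are always omitted, the result is $A^{\rm st}$. Even without relabeling, the construction gives $\prod_{j=3}^{n-1}\binom j2^{(j-3)!}$ different bases.
\end{example}

\begin{thm}\label{thm:2}
There is an absolute constant $n_0$ such that, for $n\geq n_0$, every KLT relation $S$ based on a fibered basis satisfies
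\[
\len(S)\geq\frac{(n!)^2}{(200\log n)^n}.
\]
\end{thm}

\noindent
Conversely, inverting the restriction of $m$ to $A\times A$ gives a relation of length at most $(r!)^2$ for any basis $A$. For a fibered basis, the logarithm of the minimal length is therefore $2n\log n-O(n\log\log n)$.

\subsection{The diagonal degree}\label{sec:2.4}
Consider a sequence of pairs of orderings $(\alpha_i,\beta_i)$, $1\leq i\leq N$, with $\alpha_i\sim\beta_i$. It is {\it diagonal} if $\alpha_i\sim\beta_j$ implies $i=j$, and {\it triangular} if $\alpha_i\sim\beta_j$ implies $i\leq j$. Let $\Delta_n$ and $\Theta_n$ be the largest values of $N$ in the two cases. Then $\Delta_n\leq\Theta_n\leq r!$.

\begin{thm}\label{thm:3}
The sequences $(\Delta_n/n!)^{1/n}$ and $(\Theta_n/n!)^{1/n}$ converge to the same limit $\lambda$. For all $\ell\geq1$ and $k\geq0$,
\begin{equation}\label{eqn:explicit}
\Delta_{\ell+k+2}\geq\frac{\lfloor \ell/2\rfloor!\,\lceil \ell/2\rceil!\;\ell^{\,k}}{k(\ell-1)+1}.
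\end{equation}
In particular, $\lambda\geq1/(1+\log 2)$.
\end{thm}

\begin{rem}
For $k=0$, (\ref{eqn:explicit}) attains the exact values $\Delta_5=2$ and $\Delta_6=4$ found in \cite{C}. Together with (\ref{eqn:CL}), the theorem gives $0.59<\lambda\leq e^{-0.01}$. We do not know the value of $\lambda$.
\end{rem}

\section{Proof of Theorem \ref{thm:1}}\label{sec:3}
For a tree $T$, let $L_T\subset\K_n$ be the subspace defined by $s_I=0$ for all $I\in T$. For a family $y=(y_\beta)$ indexed by orderings, put $y_T=\sum_\beta\ve_T(\beta)y_\beta$. The next lemma is a form of the usual factorization of amplitudes on their poles.

\begin{lem}\label{lem:residue}
Let $y_\beta$ be polynomials on $\K_n$, and let $\gamma$ be an ordering with $\sum_\beta y_\beta\,m(\beta,\gamma)=0$. If $T$ is planar for $\gamma$, then $y_T$ vanishes on $L_T$.
\end{lem}

\begin{proof}
Insert (\ref{eqn:res}) into the hypothesis and multiply by $\prod_{I\in T}s_I$. This gives
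\[
\sum_{T'}\ve_{T'}(\gamma)\,y_{T'}\,\frac{\prod_{I\in T\setminus T'}s_I}{\prod_{I\in T'\setminus T}s_I}=0,
\]
where $T'$ runs over the planar trees of $\gamma$. By (P), no denominator vanishes identically on $L_T$. If $T'\neq T$, then $T\setminus T'$ is non-empty, so the numerator vanishes on $L_T$. Only the term $\pm y_T$ survives the restriction.
\end{proof}

For a permutation $\tau=\tau_1\cdots\tau_r$ of $J$, let $T_\tau$ be the tree with channels
\[
\{3,\tau_1,\dots,\tau_i\}\qquad(1\leq i\leq r).
\]
The last channel is the complement of $\{1,2\}$. An ordering in which $1$ and $2$ are adjacent can be written uniquely as
\begin{equation}\label{eqn:shape}
\beta=(\pi,1,2,\rho,3).
\end{equation}
There are $(r+1)!$ such orderings. Moving away from $3$ in the two directions, we read $\pi$ and the reversed word $\bar\rho$. Hence $T_\tau$ is planar for $\beta$ if and only if $\beta$ has the form (\ref{eqn:shape}) and $\tau$ is a shuffle of $\pi$ and $\bar\rho$. In particular, for every ordering $\beta$,
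\begin{equation}\label{eqn:shuffle}
\#\{\tau\mid T_\tau\text{ is planar for }\beta\}\leq\binom{r}{\lfloor r/2\rfloor}.
\end{equation}

Define a symmetric matrix $s^\circ$ by
\[
s^\circ_{1j}=1,\quad s^\circ_{2j}=-1\quad(j\in J),\qquad s^\circ_{13}=-r,\qquad s^\circ_{23}=r,
\]
with all other entries above or on the diagonal equal to zero. Its row sums vanish, so $s^\circ\in\K_n$. Since $s^\circ_{ab}=0$ for $a,b\in J\cup\{3\}$, the point $s^\circ$ lies in $L_{T_\tau}$ for every $\tau$.

Fix $\alpha\in A^{\rm st}$ and let $x_\beta=S_r(\alpha,\beta)$. This family is supported on the orderings $(\pi,1,2,3)$. Among them, $T_\tau$ is planar only for the one with $\pi=\tau$. Every factor of (\ref{eqn:kernel}) with $k=r$ equals $1$ at $s^\circ$. Therefore
\begin{equation}\label{eqn:unit}
x_{T_\tau}(s^\circ)=\pm1\qquad\text{for every }\tau .
\end{equation}

Suppose that $S$ has polynomial entries, and put $y_\beta=S(\alpha,\beta)$. Applying (\ref{eqn:dual}) to both $S$ and $S_r$, we get $\sum_\beta(y_\beta-x_\beta)m(\beta,\gamma)=0$ for all $\gamma$. Lemma \ref{lem:residue} and (\ref{eqn:unit}) give $y_{T_\tau}(s^\circ)=\pm1$. So each of the $r!$ trees $T_\tau$ is planar for some $\beta$ with $S(\alpha,\beta)\neq0$. By (\ref{eqn:shuffle}), the number of such $\beta$ is at least
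\[
r!\Big/\binom r{\lfloor r/2\rfloor}=\lfloor r/2\rfloor!\,\lceil r/2\rceil! .
\]
This proves the first assertion.

For the second, let $\gamma$ be any ordering of the form (\ref{eqn:shape}). Some $T_\tau$ is planar for it. If $c_\alpha(\gamma)=\sum_\beta x_\beta\,m(\beta,\gamma)$ were zero, Lemma \ref{lem:residue} would contradict (\ref{eqn:unit}). Thus at least $r!\,(r+1)!$ of the coefficients $c_\alpha(\gamma)$ are non-zero, and Lemma \ref{lem:dual} applies.\qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:4}
Fix a sequence $A_3,\dots,A_n$ as in \S\ref{sec:2.3}. By Lemma \ref{lem:dual}, it suffices to find many non-zero coefficients $c_\alpha(\gamma)$. We call a pair $(\alpha,\gamma)$ of orderings of $[j]$ {\it active} if $\alpha\in A_j$ and $c_\alpha(\gamma)\neq0$. We produce active pairs by a soft limit, the degeneration used in \cite{CHY1} to count the critical points of $F$.

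\begin{prop}\label{prop:soft}
Each $A_j$ is a basis. Let $(\alpha,\gamma)$ be an active pair on $[j]$. Let $h_1,h_2$ be the omitted gaps of $\alpha$, let $g$ be a retained gap of $\alpha$, and let $\{p,q\}$ be a gap of $\gamma$. Assume that $p$ and $q$ lie in different components of the cycle $\alpha$ after $g,h_1,h_2$ are removed. Then inserting $j+1$ into the gap $g$ of $\alpha$ and into the gap $\{p,q\}$ of $\gamma$ gives an active pair.
\end{prop}

\begin{proof}
The set $A_3$ is a basis. Assume that $A_j$ is a basis. Choose a generic point $s'\in\K_j$ and a generic vector $t\in\C^j$ with $\sum_at_a=0$. Define a line $s(\epsilon)$ in $\K_{j+1}$ by
\[
s_{a,j+1}(\epsilon)=\epsilon t_a,\qquad s_{ab}(\epsilon)=s'_{ab}-\epsilon\,\frac{t_a+t_b}{j-2}\qquad(a,b\in[j],\ a\neq b).
\]
The channels $\{a,j+1\}$ are the only ones for which $s_I$ vanishes at $\epsilon=0$.

For an ordering $\mu$ of $[j+1]$, let $\mu'$ be obtained by deleting $j+1$. The residue of $\omega_\mu$ along $z_{j+1}=z_a$ is $d_\mu(a)\,\omega_{\mu'}$. Here, $d_\mu=\pm(e_u-e_v)\in\C^j$, where $u,v$ are the neighbors of $j+1$ in $\mu$. The trees containing the channel $\{a,j+1\}$ correspond bijectively to the trees on $[j]$. Hence (\ref{eqn:res}) gives
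\begin{equation}\label{eqn:soft}
\lim_{\epsilon\to0}\epsilon\,m(\mu,\nu)\big|_{s(\epsilon)}=m(\mu',\nu')\big|_{s'}\cdot\sum_{a=1}^j\frac{d_\mu(a)\,d_\nu(a)}{t_a}.
\end{equation}

Let $V=\C^{A_j}$, equipped with the non-degenerate form $m|_{s'}$. Represent an ordering $\delta$ of $[j]$ by the vector $[\delta]=(c_\eta(\delta)|_{s'})_{\eta\in A_j}$ in $V$. On the hyperplane $\{w\in\C^j\mid\sum_aw_a=0\}$, the form $\sum_aw_aw'_a/t_a$ has radical $\C t$. Let $W$ be the quotient of this hyperplane by $\C t$, so that $\dim W=j-2$. The right-hand side of (\ref{eqn:soft}) is then the Gram matrix of the vectors $[\mu']\otimes d_\mu$ for a non-degenerate form on $V\otimes W$.

Take any $\alpha\in A_j$ and a retained gap $g$ of $\alpha$. Removing $g$ and the two omitted gaps cuts $\alpha$ into three non-empty sets $X_1,X_2,X_3$. The numbers $t(X_i)=\sum_{a\in X_i}t_a$ are non-zero and add up to zero. Choose $\phi_1,\phi_2,\phi_3$ with
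\[
\phi_1-\phi_2=t(X_3),\qquad\phi_2-\phi_3=t(X_1),\qquad\phi_3-\phi_1=t(X_2),
\]
and put $\phi_g(w)=\sum_i\phi_i\sum_{a\in X_i}w_a$. Then
\[
\phi_g(t)=t(X_1)(\phi_1-\phi_3)+t(X_2)(\phi_2-\phi_3)=0,
\]
so $\phi_g$ is a linear form on $W$. Moreover, $\phi_g(e_u-e_v)\neq0$ if and only if $u$ and $v$ lie in different sets $X_i$. Among the vectors $e_u-e_v$ attached to the $j-2$ retained gaps of $\alpha$, the form $\phi_g$ is therefore non-zero only on the one attached to $g$. So these vectors form a basis of $W$, and the $\phi_g$ are non-zero multiples of the coordinate functions.

It follows that the vectors $[\mu']\otimes d_\mu$, $\mu\in A_{j+1}$, form a basis of $V\otimes W$. By (\ref{eqn:soft}), the restriction $G$ of $m$ to $A_{j+1}\times A_{j+1}$ is invertible. Since the rank of $m$ is at most $(j-2)!=|A_{j+1}|$, the set $A_{j+1}$ is a basis.

For any ordering $\nu$ of $[j+1]$, the vector $(c_\mu(\nu))_\mu$ equals $G^{-1}(m(\mu,\nu))_\mu$. By (\ref{eqn:soft}), its value at $s(\epsilon)$ converges to the coordinate vector of
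\[
[\nu']\otimes d_\nu=\sum_{\alpha\in A_j}c_\alpha(\nu')|_{s'}\,[\alpha]\otimes d_\nu .
\]
For the pair $(\mu,\nu)$ obtained from $(\alpha,\gamma)$ as in the statement, the limit of $c_\mu(\nu)$ is thus a non-zero multiple of $c_\alpha(\gamma)|_{s'}\,\phi_g(e_p-e_q)\neq0$. Hence the rational function $c_\mu(\nu)$ is not zero.
\end{proof}

The rest of the proof is a count. Let $(\alpha,\gamma)$ be a pair of orderings. Two distinct gaps $g,h$ of $\alpha$ cut the labels into two sets. Let $d(g,h)$ be the number of gaps of $\gamma$ with one end in each set, and put $d(g,g)=0$. Then $d$ satisfies the triangle inequality. It is positive on distinct gaps and equals $2$ on consecutive gaps. In Proposition \ref{prop:soft}, any gap of $\gamma$ counted by $d(h_1,h_2)$ or by $d(g,h_1)$ may serve as $\{p,q\}$.

Set
\[
k=\lceil n/\log n\rceil,\qquad D=k/3-2,\qquad N=n-12-k .
\]
We take $n$ so large that $N>0$ and $D\geq n/(4\log n)$.

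\medskip
\noindent{\it Step 1: one active pair with two distant gaps.}
Start with a pair $(\alpha,\alpha)$, $\alpha\in A_{12}$, which is active. Divide $\alpha$ into three intervals of four labels, and give each interval its own color. We make $k$ insertions, keeping each color class an interval of the first ordering.

Given the current pair $(\alpha,\gamma)$, choose a gap $\{p,q\}$ of $\gamma$ counted by $d(h_1,h_2)$. Choose a color different from those of $p$ and $q$. Its interval has at least three interior gaps, so one of them, say $g$, is retained. Insert the next label into $g$ and into $\{p,q\}$, and give it the chosen color. The new pair is active. The number of gaps of $\gamma$ whose ends have different colors has increased by at least one.

After $k$ insertions, there are at least $k$ such gaps. Each of them leaves two color classes, so some color class is left by at least $2k/3$ of them. If $g_1,g_2$ are the gaps of $\alpha$ bounding this class, then $d(g_1,g_2)\geq2k/3$. Let $R_i$ consist of $g_i$ and the adjacent gap inside the class. The sets $R_1$ and $R_2$ are disjoint, and
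\begin{equation}\label{eqn:far}
d(g,g')\geq 2D\qquad(g\in R_1,\ g'\in R_2).
\end{equation}

\noindent{\it Step 2: many continuations.}
We insert the remaining $N$ labels while preserving (\ref{eqn:far}). Let $h_1,h_2$ be the omitted gaps of the current $\alpha$. By (\ref{eqn:far}) and the triangle inequality, there is $i\in\{1,2\}$ such that $d(g,h_1)\geq D$ for all $g\in R_i$. Fix such an $i$, and note that $h_1\notin R_i$. Choose $g\in R_i\setminus\{h_2\}$, and choose a gap of $\gamma$ counted by $d(g,h_1)$. By Proposition \ref{prop:soft}, these choices give at least $(|R_i|-1)D$ different active pairs.

After the insertion, replace $g$ in $R_i$ by its two halves. A gap in $R_1$ and a gap in $R_2$ divide the old labels in the same way as the gaps from which they came. Subdividing a gap of $\gamma$ cannot decrease the number of gaps crossing this division. So (\ref{eqn:far}) still holds.

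We obtain a rooted tree of choices of depth $N$. Its leaves are distinct active pairs on $[n]$, since deleting labels recovers all the choices. Consider a branch which uses $R_1$ exactly $N_1$ times and $R_2$ exactly $N_2$ times. The product of the branching numbers along it is at least
\[
D^NN_1!\,N_2!\geq D^NN!/2^N .
\]
The number of leaves of a finite rooted tree is at least the minimum of these products, by induction on the depth.

Finally, $n^{n-N}\leq e^nn^{13}$. For large $n$ this gives
\[
N!\geq\frac{n!}{e^nn^{13}},\qquad D^N\geq\frac{n^n}{(4\log n)^n\,e^nn^{13}}\geq\frac{n!}{(4\log n)^n\,n^{14}} .
\]
There are thus at least $(n!)^2(8e\log n)^{-n}n^{-27}$ active pairs. Lemma \ref{lem:dual} yields
\[
\len(S)\geq(n!)^2(64e\log n)^{-n}n^{-27}.
\]
Since $64e<200$, the theorem follows.\qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:5}
In this section, labels are taken from arbitrary finite sets, and words have no repeated letters. For two words $u,v$ on the same set of letters, we write $u\approx v$ if $(u,*)\sim(v,*)$, where $*$ is a new label. By convention, this always holds for words with at most two letters. We use three elementary properties of the relation $\sim$ (cf.\ \cite{C}, \cite{CL}).
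\begin{enumerate}
\item[(a)] It is preserved by deleting labels. Indeed, one can prune a common planar tree.
\item[(b)] $(1,2,3,4,5)\not\sim(1,3,5,2,4)$. Indeed, these orderings have no gap in common, whereas every tree with five leaves has a channel of size two.
\item[(c)] Let $\alpha\sim\beta$, and let $u\approx v$ be non-empty words in new letters. Replace a label $x$ by $u$ in $\alpha$ and by $v$ in $\beta$, each in either direction. The resulting orderings are related. Indeed, one can glue two common planar trees along the leaves $x$ and $*$.
\end{enumerate}
By (a) and (c), replacing a label by a two-letter word preserves diagonal sequences. Hence $\Delta_n$ is non-decreasing.

Fix disjoint sets $P,Q,K$ with $|P|=\lceil\ell/2\rceil$ and $|Q|=\lfloor\ell/2\rfloor$, and two further labels $0,\infty$. A {\it spine} is an enumeration $b=(b_1,\dots,b_\ell)$ of $P\cup Q$ with $b_i\in P$ for odd $i$ and $b_i\in Q$ for even $i$. There are $\lfloor\ell/2\rfloor!\,\lceil\ell/2\rceil!\geq\ell!/2^\ell$ spines. Let $u=(u_1,\dots,u_\ell)$ and $v=(v_1,\dots,v_\ell)$ be sequences of possibly empty words, each sequence using every letter of $K$ once. With a bar denoting reversal, put
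\begin{align*}
\alpha(b,u)&=(\dots,\ \overline{b_3u_3},\ \overline{b_1u_1},\ 0,\ b_2u_2,\ b_4u_4,\ \dots,\ \infty),\\
\beta(b,v)&=(0,\ v_1b_1,\ v_2b_2,\ \dots,\ v_\ell b_\ell,\ \infty).
\end{align*}

\begin{lem}\label{lem:spine}
If $u_i\approx v_i$ for all $i$, then $\alpha(b,u)\sim\beta(b,v)$. Conversely, suppose that $\alpha(b,u)\sim\beta(b',v)$. Then
\begin{enumerate}
\item $b=b'$;
\item every letter of $u_i$ occurs in some $v_j$ with $j\geq i$;
\item if $u_i$ and $v_i$ have the same letters, then $u_i\approx v_i$.
\end{enumerate}
\end{lem}

\begin{proof}
When $K$ is empty, the channels $\{0,b_1,\dots,b_i\}$, $1\leq i<\ell$, form a common planar tree. In general, for each non-empty $u_i$, apply (c) to replace $b_i$ by a two-letter word $b_ix_i$. Then apply (c) again to replace $x_i$ by $u_i$ and $v_i$. This proves the first statement.

For the converse, delete $K$ and take a common planar tree. Represent each of its $\ell-1$ channels by the side $I$ not containing $\infty$. If $0\notin I$, the first ordering forces $I\subset P$ or $I\subset Q$, while the second forces $I$ to meet both sets. So $0\in I$, and the channels are exactly the sets $\{0,b_1',\dots,b_i'\}$, $1\leq i<\ell$. Such a set is an interval of the first ordering which contains $0$, together with $\lceil i/2\rceil$ labels of $P$ and $\lfloor i/2\rfloor$ labels of $Q$. It therefore equals $\{0,b_1,\dots,b_i\}$. Hence $b=b'$.

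Suppose that a letter $x$ of $u_i$ occurs in $v_j$ with $j<i$. Deleting all but five labels gives
\[
(b_{i-1},0,b_i,x,\infty)\sim(0,x,b_{i-1},b_i,\infty).
\]
Up to relabeling, this contradicts (b). The last assertion follows by deleting everything except $\infty$ and the letters of $u_i$.
\end{proof}

The second assertion of the lemma is a triangularity property. We turn it into diagonality by fixing a sum of indices. This device is familiar from the theory of Sperner capacity (\cite{GKV}).

Let $|K|=k$ and fix a linear order on $K$. For a map $f:K\to[\ell]$, let $u^f_i$ list the elements of $f^{-1}(i)$ in increasing order. The sum $\sum_{x}f(x)$ takes $k(\ell-1)+1$ values. Keep only the maps for which it takes its most frequent value, and consider all pairs
\[
\big(\alpha(b,u^f),\ \beta(b,u^f)\big).
\]
By Lemma \ref{lem:spine}, the two members of each pair are related. If $\alpha(b,u^f)\sim\beta(b',u^{f'})$, then $b=b'$ and $f\leq f'$ pointwise. As the sums are equal, $f=f'$. The pairs thus form a diagonal sequence, which proves (\ref{eqn:explicit}).

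Take $\kappa=1/(1+\log2)$, $\ell=\lfloor\kappa n\rfloor$ and $k=n-\ell-2$. Stirling's formula gives
\[
\log\Delta_n\geq n\log\ell-(1+\log2)\ell-O(\log n)=\log n!+n\log\kappa-O(\log n).
\]
So $\lambda_-:=\liminf(\Delta_n/n!)^{1/n}$ is at least $\kappa$.

It remains to prove convergence. Fix $q\geq3$ and a triangular sequence of size $\Theta_q$ on $q$ labels. Regard one of the labels as $*$. For each set $X$ of $q-1$ letters, relabeling gives words $u^X_t\approx v^X_t$ on $X$, for $1\leq t\leq\Theta_q$, such that $u^X_t\approx v^X_{t'}$ implies $t\leq t'$.

Let $|K|=\ell(q-1)$. Choose a spine $b$, an ordered partition $(X_1,\dots,X_\ell)$ of $K$ into sets of size $q-1$, and a vector $(t_1,\dots,t_\ell)\in[\Theta_q]^\ell$ whose sum takes its most frequent value. To these data, attach the pair $(\alpha(b,u),\beta(b,v))$ with $u_i=u^{X_i}_{t_i}$ and $v_i=v^{X_i}_{t_i}$. Its two members are related by Lemma \ref{lem:spine}.

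Suppose that the first member of one pair is related to the second member of another. By Lemma \ref{lem:spine}, the spines agree, and the block index of each letter of $K$ weakly increases. The sum of the block indices is the same for all our partitions, so the partitions agree. The third assertion of the lemma then gives $t_i\leq t'_i$ for all $i$, and hence $t=t'$. The pairs therefore form a diagonal sequence. Using $\binom{\ell q}{\ell}\leq(eq)^\ell$, we obtain
\[
\Delta_{\ell q+2}\geq\frac{\ell!}{2^\ell}\cdot\frac{(\ell(q-1))!}{((q-1)!)^\ell}\cdot\frac{\Theta_q^{\,\ell}}{\ell\,\Theta_q}\geq\frac{(\ell q)!}{\ell\,\Theta_q}\left(\frac{\Theta_q}{2e\,q!}\right)^{\ell}.
\]
Let $\ell\to\infty$. Since $\Delta_n$ is non-decreasing, $\lambda_-\geq(\Theta_q/(2e\,q!))^{1/q}$ for every $q\geq3$. Hence
\[
\limsup_{n\to\infty}(\Theta_n/n!)^{1/n}\leq\lambda_- .
\]
As $\Delta_n\leq\Theta_n$, both sequences converge to $\lambda_-$.\qed

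\end{document}
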